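\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\hull}{\mathfrak{h}}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\ind}{ind}
\newcommand{\head}[1]{\bigskip\begin{center}{\bf #1}\end{center}\medskip}
\newcommand{\st}[1]{\medskip\par{\bf #1.}}
\newcommand{\pf}{\par{\bf Proof.} }

\begin{document}
\title{DIVISORS, PSEUDOCONVEXITY AND COMPACT PERTURBATIONS OF FREDHOLM
n-TUPLES\thanks{Subj. Classif.: 47A13, 47A53, 47A55, 19K33, 32D10. Key words:
Fredholm n-tuple, compact perturbation, divisor, envelope of holomorphy.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study which commuting Fredholm tuples have an invertible commuting compact
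perturbation. For a pair on a Hilbert space with $0$ not interior to its
spectrum, we give a necessary and sufficient condition in terms of divisors.
It holds for every essentially normal pair, and for an arbitrary pair after a
normal summand is added. At interior points we find a second obstruction,
which comes from the Hartogs phenomenon. We also settle the problem for
essentially normal n-tuples with thin essential spectrum, and extend Gelca's
obstructions to Banach spaces and to subtuples of any length.
\end{abstract}

\head{INTRODUCTION}

The index is all that prevents a single Fredholm operator from having an
invertible compact perturbation. Curto [6] asked whether this is also the case
for commuting pairs, when the perturbed pair is required to commute.

Gelca [9] showed that it is not. On a Hilbert space, $(T,0)$ has no such
perturbation if $T$ is Fredholm and $\ind T\neq0$. For longer tuples and for
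Banach spaces he obtained a similar result for finite rank perturbations. In
[10] he treated Hilbert space tuples whose first entry has nonzero index and
satisfies, modulo compacts, an analytic relation with each of the others. He
also treated the triple $(T_{z_1},T_{z_2},0)$ on the Hardy space of the bidisk,
and left open whether the index of a subtuple gives an obstruction in general.
These are the strongest results on the question that we know of, and they do
not describe the tuples which \emph{can} be perturbed. The deformation problem
studied in [5] and [15] is a different one, since there the operators need only
commute modulo compacts.

In the first section we prove, on any Banach space, a theorem that contains the
main results of [9] and [10]. It implies that $(T_1,\dots,T_n,0)$ can be
perturbed to an invertible tuple if and only if $(T_1,\dots,T_n)$ can.

The next three sections concern pairs on a Hilbert space. Outside the essential
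spectrum the Koszul complex has a determinant line bundle, whose Chern class is
stable under compact perturbations. If the pair can be made invertible, this
class must be that of a bounded divisor which avoids $0$. We shall prove that
this condition is also sufficient whenever $0$ is not interior to the spectrum
(Theorem 4.1). No assumption on the essential spectrum is made. The result
holds for every essentially normal pair, and for an arbitrary pair once a normal
pair with the same essential spectrum is added as a direct summand.

At interior points the condition is no longer sufficient, because a region of
positive index forces its whole envelope of holomorphy into the spectrum. We
shall show that there is no further obstruction for an essentially normal pair
whose essential spectrum is a real hypersurface, or has only pseudoconvex holes
(Theorem 4.2). In the last section we give the criterion for essentially normal
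n-tuples whose essential spectrum has three-dimensional measure zero. The cases
that we leave undecided are stated at the end of Section 4.

The cohomology sheaves that we use, and their link with the theory of Brown,
Douglas and Fillmore, come from the work of Levy [14] and of Eschmeier and
Putinar [8].

\head{1. PERTURBATIONS ON BANACH SPACES}

Let $T=(T_1,\dots,T_n)$ be a commuting tuple on an infinite dimensional complex
Banach space $\cE$, and let $\Lambda^p$ be the space of $p$-forms in
$e_1,\dots,e_n$. For $z\in\C^n$ the Koszul complex of $z-T$ has terms
$\cE\otimes\Lambda^p$ and differential
\[
\delta_z=\sum_i(z_i-T_i)\otimes(e_i\wedge\cdot).
\]
Its cohomology is denoted by $H^p(z-T)$. The tuple $z-T$ is invertible if these
spaces vanish, and Fredholm if they are finite dimensional. In the second case
$\ind(z-T)=\sum(-1)^p\dim H^p(z-T)$. The points where these properties fail
form the spectrum $\sigma(T)$ and the essential spectrum $\sigma_e(T)$,
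respectively. We use the projection property and the spectral mapping theorem
[18], [19].

By a \emph{perturbation} of $T$ we always mean a commuting tuple $S$ with all
$S_i-T_i$ compact. Perturbations preserve Fredholmness and the index [1]. Put
\[
\omega(T)=\bigcap\{\sigma(S): S\text{ is a perturbation of }T\}.
\]
This is one of the versions of the joint Weyl spectrum (compare [16]). Thus $T$
has an invertible perturbation exactly when $0\notin\omega(T)$.

\st{Lemma 1.1} Let $(A_1,\dots,A_d,K_1,\dots,K_m)$ be an invertible commuting
tuple with all $K_j$ compact. Then $\cE=\cE_0\oplus\cE_1$, where both summands
are closed and invariant, $\dim\cE_1<\infty$, and $A|\cE_0$ is invertible. In
particular $\ind A=0$.

\pf Choose $\varepsilon>0$ so that $\sigma(A,K)$ contains no point $(0,w)$ with
$\max|w_j|\le\varepsilon$, and no $\sigma(K_j)$ meets the circle of radius
$\varepsilon$. Let $P$ be the product of the Riesz projections of the $K_j$ for
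the disk bounded by this circle. Its kernel $\cE_1$ is finite dimensional. On
its range $\cE_0$, the spectrum of $(A,K)$ lies in
$\sigma(A,K)\cap\{\max|w_j|<\varepsilon\}$, so it contains no point $(0,w)$. By
the projection property $A|\cE_0$ is invertible. Finally, a tuple on a finite
dimensional space has index zero.

\st{Theorem 1.1} Let $g:\C^n\to\C^m$ and $h:\C^n\to\C^d$ be entire maps. Suppose
that the entries of $g(T)$ are compact and that $h(T)$ is Fredholm of nonzero
index. Then the spectrum of every perturbation of $T$ meets $\{g=0,\ h=0\}$. If
this set is $\{0\}$, then $T$ has no invertible perturbation.

\pf Let $S$ be a perturbation. Expanding in power series we see that $g(S)$ is
compact and that $h(S)$ is a perturbation of $h(T)$. If $\sigma(S)$ missed the
set, then $(h(S),g(S))$ would be invertible by the spectral mapping theorem (this
step is as in [9]). Lemma 1.1 would give $\ind h(T)=\ind h(S)=0$.

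\medskip
The theorem of [10] is the case where $\cE$ is a Hilbert space, $h=z_1$, and
each entry of $g$ depends on $z_1$ and one other variable.

\st{Corollary 1.1} Let $f:\C^n\to\C^m$ be entire, with $f(0)=0$. Then $(T,f(T))$
has an invertible perturbation if and only if $T$ has one. In particular it has
none if $T$ is Fredholm of nonzero index.

\pf If $S$ is an invertible perturbation of $T$, take $(S,f(S))$. Conversely,
let $(S,S')$ be an invertible perturbation of $(T,f(T))$. Then $(S,S'-f(S))$ is
invertible and $S'-f(S)$ is compact. Apply Lemma 1.1, and replace $S$ by
$(1,0,\dots,0)$ on $\cE_1$.

\head{2. TWO OBSTRUCTIONS}

From now on $\cE$ is a separable Hilbert space and $n\geq2$. We write
$X=\sigma_e(T)$ and $\Omega=\C^n\setminus X$. The word \emph{component}, used
alone, means a connected component of $\Omega$. We first recall some standard
facts [5], [8], [14].

Locally on $\Omega$, the Koszul complex splits holomorphically into an exact
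complex and a complex of finite dimensional spaces. Hence the complex of sheaves
$(\cO(\cE)\otimes\Lambda^p,\delta_z)$ has coherent cohomology sheaves $\cH^p(T)$
on $\Omega$. The union of their supports is $\sigma(T)\cap\Omega$, which is
therefore an analytic set. The rank of $\cH^p(T)$ on a component is the generic
value of $\dim H^p(z-T)$.

If $V$ is a one-dimensional irreducible component of $\sigma(T)\cap\Omega$, let
$\ell^p_V(T)$ be the length of $\cH^p(T)$ at the generic point of $V$. Where the
spectrum has dimension at most one, we obtain the analytic 1-cycle
\[
Z(T)=\sum_V\Big(\sum_p(-1)^{n-p}\ell^p_V(T)\Big)V .
\]
A cycle $Z$ is called \emph{bounded} if its support $|Z|$ is bounded in $\C^n$.
Clearly $Z(T)$ is bounded.

We denote by $T^t$ the transposed tuple, which acts on the dual space. Its Koszul
complex is the dual complex, with the degrees $p$ and $n-p$ interchanged.

The operators $\delta_z+\delta_z^*$, from even to odd forms, are a continuous
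family of Fredholm operators on $\Omega$. Their index is a class $\kappa(T)$ in
the representable K-group $K^0(\Omega)$. It is additive, and it is the same for
all perturbations of $T$.

\medskip
In the rest of this section $n=2$. The determinant of the Koszul complex is the
holomorphic line bundle (see [13])
\[
L(T)=\det\cH^0(T)\otimes(\det\cH^1(T))^{-1}\otimes\det\cH^2(T).
\]
Put $c(T)=c_1(L(T))\in H^2(\Omega,\Z)$. The rank of $\kappa(T)$ is $\ind(z-T)$
and its first Chern class is $c(T)$. These two invariants determine $\kappa(T)$,
because $\Omega$ has the homotopy type of a complex of dimension at most three.

Let $U$ be a component not contained in $\sigma(T)$. On $U$ the index is zero,
$\cH^0(T)=0$, and $L(T)$ is the bundle of the divisor $Z(T)$. At the generic
point of a curve $V$ the local ring is a discrete valuation ring, so the finite
dimensional complex is a sum of complexes with two terms. Hence transposition
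interchanges $\ell^1_V$ and $\ell^2_V$.

A divisor on a component $U$, with multiplicities of either sign, is called
\emph{admissible} if it is bounded and its Chern class is $c(T)|U$. We define
two subsets of $\Omega$.

The set $\beta(T)$ consists of the points $\lambda$ such that either
$\ind(\lambda-T)\ne0$, or no admissible divisor on the component of $\lambda$
avoids $\lambda$.

Call a component \emph{heavy} if the index on it is positive, or if the index is
zero and it carries no admissible divisor. The set $\hull(T)$ is the smallest
union of components which contains the heavy ones and has the following property:
with each component $U$, it contains every component met by the projection to
$\C^2$ of the envelope of holomorphy of $U$.

Both sets depend only on $X$, the index and $c(T)$.

\st{Lemma 2.1} Let $S$ be a commuting pair with essential spectrum $X$, and let
$p=0$ or $p=2$. If $\cH^p(S)$ has positive rank on a component $U$, then it has
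positive rank on every component met by the projection of the envelope of
holomorphy of $U$.

\pf By transposition we may assume $p=0$. Then $\cH^0(S)$ is the sheaf of
$\cE$-valued holomorphic functions $f$ with $(z_i-S_i)f(z)=0$ for $i=1,2$. Let
$r>0$ be its rank on $U$. Choose a bounded map $P:\cE\to\C^r$ that is injective
on $H^0(z_0-S)$ at a generic point $z_0$. Then $P:\cH^0(S)\to\cO^r$ is an
isomorphism off a proper analytic subset of $U$. So there is a meromorphic
section $f$ of $\cH^0(S)$ on $U$ with $Pf=(1,0,\dots,0)$.

The polar set of $f$ has countably many irreducible components. For each of them,
the functionals $\xi$ such that $\xi\circ f$ has there a pole of lower order than
$f$ form a proper closed subspace of $\cE^*$. By Baire's theorem there is a $\xi$
for which $\xi\circ f$ and $f$ have the same polar divisor. Every meromorphic
function on a domain in $\C^2$ is a quotient of two holomorphic functions [12].
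Write $\xi\circ f=a/b$. Then $F=bf$ is a nonzero holomorphic section of
$\cH^0(S)$ on $U$.

Let $\pi:\widetilde U\to\C^2$ be the envelope. Evaluation at a point of
$\widetilde U$ is a continuous functional on $\cO(U)$. Hence the extensions of
the functions $\eta\circ F$, $\eta\in\cE^*$, define a holomorphic extension
$\widetilde F:\widetilde U\to\cE$. By the identity theorem
$(\pi_i-S_i)\widetilde F=0$, and $\widetilde F\ne0$ on a dense open set. Since
$\pi$ is open, every component that meets $\pi(\widetilde U)$ contains a nonempty
open set of joint eigenvalues of $S$.

\st{Theorem 2.1} For every commuting pair $T$,
\[
X\cup\beta(T)\cup\hull(T)\subset\omega(T).
\]

\pf Let $S$ be a perturbation of $T$. It has the same $X$, the same index and the
same class $c$. Suppose that $\lambda\in\Omega\setminus\sigma(S)$. Then the index
at $\lambda$ is zero, and $Z(S)$ is an admissible divisor on the component of
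$\lambda$ which avoids $\lambda$. So $\beta(T)\subset\sigma(S)$.

In particular each heavy component lies in $\sigma(S)$. On it the ranks $r_p$ of
$\cH^p(S)$ satisfy $r_0+r_1+r_2>0$ and $r_0-r_1+r_2\ge0$, whence $r_0+r_2>0$. By
Lemma 2.1, $r_0+r_2>0$ on all of $\hull(T)$. So $\hull(T)\subset\sigma(S)$.

\head{3. ESSENTIALLY NORMAL MODELS}

A tuple is essentially normal if all the commutators $[T_i^*,T_j]$ are compact.
Write $T\sim S$ if $T$ is unitarily equivalent to a perturbation of $S$. We shall
use the following known result.

\st{Theorem A ([4], [11])} If $T$ and $S$ are essentially normal commuting
n-tuples with the same essential spectrum $X$, and $\kappa(T)=\kappa(S)$, then
$T\sim S$.

\medskip
In more detail, $X$ is the joint spectrum of the images in the Calkin algebra
[5], and the group ${\rm Ext}(X)$ of [4] classifies essentially normal tuples up
to unitary equivalence modulo compacts. The duality theorem of [11] identifies
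this group, through the index of the family above, with the reduced $K^0$ of
$S^{2n}\setminus X$. The latter injects into $K^0(\Omega)$.

Throughout, $N$ denotes a commuting normal tuple with
$\sigma(N)=\sigma_e(N)=X$. Then $\kappa(N)=0$, so $T\oplus N\sim T$ if $T$ is
essentially normal.

Theorem A is useful to us only if a given class can be represented by a tuple that
commutes exactly and has a prescribed spectrum. We now construct such tuples.

A \emph{cover} is a complex manifold $R$ of pure dimension $d$, possibly
disconnected, with a bounded holomorphic map $\nu:R\to\C^n$ such that
$\nu^{-1}(\Omega)\to\Omega$ is proper with finite fibres. Let $L$ be a holomorphic
line bundle on $R$. For $R'\subset R$ open, let $\cW^q(R')$ be the space of
$L$-valued $(0,q)$-forms $u$ on $R'$ such that $u$ and $\db u$ are locally square
integrable. The next lemma adapts the usual computation for Bergman tuples (see
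[8]).

\st{Lemma 3.1} Let $\cD^q$, $0\le q\le d$, be Hilbert spaces continuously
contained in $\cW^q(R)$. Assume that

(i) $\db$ maps $\cD^q$ boundedly into $\cD^{q+1}$;

(ii) $\cD^q$ contains the compactly supported elements of $\cW^q(R)$;

(iii) multiplication by $\chi\circ\nu$ is bounded on $\cD^q$ for all
$\chi\in C^\infty(\C^n)$;

(iv) the complex $(\cD^\bullet,\db)$ has closed ranges and is exact except in
degree $s$.

\noindent Let $S$ be the commuting tuple induced by $\nu$ on its cohomology. Then
$\sigma_e(S)\subset X$. On $\Omega$ we have $\cH^{n-s}(S)\cong\nu_*L$, and the
other sheaves vanish.

\pf Fix $\lambda\in\Omega$, and let $\cO_\lambda(\cD^q)$ be the space of germs at
$\lambda$ of holomorphic $\cD^q$-valued functions. Let $C$ be the total complex of
$\cO_\lambda(\cD^q)\otimes\Lambda^p$, with differentials $\db$ and
$\sum(z_i-\nu_i)e_i\wedge\cdot$. Short exact sequences of Hilbert spaces split, so
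(iv) gives $H^{p+s}(C)=\cH^p(S)_\lambda$.

Let $\cG^q$ be the direct limit, over the balls $B$ centred at $\lambda$, of the
spaces of holomorphic maps $B\to\cW^q(\nu^{-1}B)$. The restriction map
$\cO_\lambda(\cD^q)\to\cG^q$ is onto, as one sees by multiplying by a cut-off
function and using (ii). Its kernel consists of the germs that vanish on some
$\nu^{-1}B$.

The Koszul differential is exact on this kernel. Indeed, given $B$, let $\chi$ be
smooth, equal to $0$ near $\lambda$ and to $1$ outside $B$. Let $a_i$ be
multiplication by $\chi(\nu)(\bar\lambda_i-\bar\nu_i)/|\lambda-\nu|^2$. On forms
that vanish on $\nu^{-1}B$,
\[
\sum a_i(z_i-\nu_i)=1+\sum a_i(z_i-\lambda_i),
\]
and the right side is invertible for $z$ near $\lambda$. All these operators
commute, so they give a contracting homotopy.

Thus $C$ has the same cohomology as the total complex of $\cG^q\otimes\Lambda^p$.
By the Dolbeault lemma, $\cG^\bullet$ resolves the direct sum, over
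$x\in\nu^{-1}(\lambda)$, of the stalks at $(\lambda,x)$ of the holomorphic
sections of $L$ on $\C^n\times R$. There the functions $z_i-\nu_i$ form a regular
sequence. So the only cohomology is in degree $n$, and setting $z=\nu$ identifies
it with $(\nu_*L)_\lambda$. These identifications are compatible with
restrictions, so they give an isomorphism of sheaves.

The same argument, with $z$ fixed at $\lambda$, identifies the spaces
$H^p(\lambda-S)$, up to the shift by $s$, with the Koszul cohomology of
$\lambda-\nu$ on $(\nu_*L)_\lambda$. This is finite dimensional because the fibre
is finite. Hence $\lambda\notin\sigma_e(S)$.

\st{Lemma 3.2} Let $(R,\nu)$ be a cover with Stein components, and let $K_R$ be
its canonical bundle. There is a function $\varphi$ on $R$, which may be taken
larger than any given continuous function, with the following property.
Multiplication by $\nu$ on the space $M$ of holomorphic $d$-forms in
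$L^2(e^{-\varphi})$ is an essentially normal tuple $S$ with
$\sigma_e(S)\subset X$. On $\Omega$ we have $\cH^n(S)\cong\nu_*K_R$, and the other
sheaves vanish.

\pf Let $\psi\ge0$ be a smooth strictly plurisubharmonic exhaustion function. Let
$\varphi$ be a convex function of $\psi$ which increases so fast that the K\"ahler
form $\theta=i\partial\db\varphi$ satisfies
\[
\theta\ge(1+\psi)\,i\sum_j d\nu_j\wedge d\bar\nu_j .
\]
In the metric $\theta$ we then have $|d\nu_j|^2\le(1+\psi)^{-1}$. Let $\cD^q$
consist of the $(d,q)$-forms $u$ with $u,\db u\in L^2(\theta,e^{-\varphi})$, with
the graph norm. Conditions (i)--(iii) are clear.

We use H\"ormander's estimate in the form given in [7]. On a Stein manifold with
the metric $i\partial\db\varphi$, every $\db$-closed $(d,q)$-form
$v\in L^2(e^{-\varphi})$ with $q\ge1$ equals $\db w$ for some $w$ with
$\|w\|\le\|v\|$. This gives (iv) with $s=0$, so Lemma 3.1 applies.

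Let $P$ be the orthogonal projection onto $M$, and put $G_ju=(1-P)\bar\nu_ju$ for
$u\in M$. This is the minimal solution of $\db w=d\bar\nu_j\wedge u$, so
\[
\|G_ju\|^2\le\int_R(1+\psi)^{-1}|u|^2e^{-\varphi}.
\]
Since $\psi$ is an exhaustion, Montel's theorem shows that $G_j$ is compact.
Finally $[S_i^*,S_j]=G_j^*G_i$.

\st{Lemma 3.3} For every bounded analytic 1-cycle $Z$ in $\Omega$ there is an
essentially normal commuting tuple $S$ with $\sigma_e(S)\subset X$,
$\sigma(S)\cap\Omega=|Z|$ and $Z(S)=Z$.

\pf Write $Z=Z^+-Z^-$, with $Z^\pm$ positive and without common curves. Let
$R^\pm$ be the disjoint union of the normalizations of the curves of $Z^\pm$, each
repeated according to its multiplicity. These are covers. Their components are
noncompact Riemann surfaces, hence Stein. Lemma 3.2 gives tuples $S^\pm$ with
$Z(S^\pm)=Z^\pm$.

At a generic point of a curve $V$ of $Z^-$, the complex of $S^-$ is
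quasi-isomorphic to a sum of Koszul resolutions of $\cO_V$, placed in degrees
$1,\dots,n$. This resolution is self-dual, so transposition moves its cohomology
from degree $n$ to degree $n-1$. Hence $S=S^+\oplus(S^-)^t$ has the required
properties.

\medskip
For pairs, a negative index can be produced without any convexity assumption. The
compactness argument in the next proof is of the kind used in [3].

\st{Lemma 3.4} Let $n=2$. Let $U_1,U_2,\dots$ be a finite or infinite list of
bounded components, in which each occurs finitely often. Let $L_k$ be a
holomorphic line bundle on $U_k$. Then there is an essentially normal commuting
pair $S$ with $\sigma_e(S)\subset X$ such that, on $\Omega$,
$\cH^1(S)\cong\bigoplus L_k$ and the other sheaves vanish.

\pf The disjoint union $R$ of the $U_k$ is a cover, and the $L_k$ form a bundle
$L$ on it. The bounded components are disjoint and lie in the convex hull of $X$.
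So if the list is infinite, the volumes $|U_k|$ tend to zero.

We use the Euclidean metric on $R$. Poisson's equation is solvable on every open
set, so $L$ has a Hermitian metric whose curvature has trace zero. Let $\nabla$ be
its Chern connection. For a smooth compactly supported section $f$, integration by
parts gives
\[
\sum_j\|\nabla_{\partial/\partial\bar z_j}f\|^2
=\sum_j\|\nabla_{\partial/\partial z_j}f\|^2 .
\]
Let $\vartheta$ be the formal adjoint of $\db$. Let $A$ be the closure of the
operator $(w_0,w_2)\mapsto\db w_0+\vartheta w_2$, where $w_q$ is a smooth
compactly supported $L$-valued $(0,q)$-form. The two terms are orthogonal, and the
identity above shows that $\|Aw\|$ is a constant multiple of $\|\nabla w\|$.

Since $|d|w||\le|\nabla w|$, the Sobolev inequality in $\mathbf{R}^4$ gives
$\|w\|_{L^4}\le C\|Aw\|$ on each $U_k$, with an absolute constant $C$. By
H\"older's inequality,
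\[
\|w\|_{L^2(E)}\le C|E|^{1/4}\|Aw\|\qquad(E\subset U_k\text{ measurable}).
\]
So $A$ is bounded below. Let $B$ be its inverse on its range, extended by zero on
the orthogonal complement. Rellich's theorem on compact subsets, together with the
last inequality on their complements, shows that $B$ is compact on each $U_k$. Its
norm there is at most $C|U_k|^{1/4}$. Hence $B$ is compact on $R$.

Let $\cD^0$ be the closure of the smooth compactly supported sections in the graph
norm of $\db$. Let $\cD^1=\{u\in L^2:\db u\in L^2\}$ and $\cD^2=L^2$. Conditions
(i)--(iii) hold; for (ii) in degree zero one uses mollifiers. The map $\db$ is
bounded below on $\cD^0$. It maps $\cD^1$ onto $\cD^2$, because it is the adjoint
of the closure of $\vartheta$ on compactly supported forms, which is bounded
below. So (iv) holds with $s=1$, and Lemma 3.1 applies.

The cohomology is the orthogonal complement of the range of $A$. If $P$ is the
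projection onto it, then $S_j$ is the compression of $\nu_j$ by $P$. We have
$1-P=AB$ and $PA=0$. For $f=\nu_j$ or $f=\bar\nu_j$ the commutator $[f,A]$ is
bounded, so
\[
Pf(1-P)=P[f,A]B
\]
is compact. Thus $P$ commutes with the normal operators $\nu_j$ modulo compacts,
and $S$ is essentially normal.

\head{4. THE MAIN RESULTS}

In this section $n=2$. We begin by showing that curves can be removed from the
spectrum of an arbitrary pair, at the cost of an essentially normal summand.

\st{Lemma 4.1} Let $U$ be a component not contained in $\sigma(T)$, and let $V$ be
an irreducible curve in $\sigma(T)\cap U$. There are an essentially normal
commuting pair $A$, with $\sigma_e(A)\subset X$ and $\sigma(A)\subset X\cup V$,
and a perturbation $T'$ of $A\oplus T$, such that $\sigma(T')\subset\sigma(T)$ and
\[
\ell^1_V(T')+\ell^2_V(T')=\ell^1_V(T)+\ell^2_V(T)-1 .
\]
The lengths along the other curves in $U$ are unchanged.

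\pf By transposition we may assume $\ell^1_V(T)>0$. Let $\nu:R\to V$ be the
normalization. Choose a regular point $x$ of $V$ near which the numbers
$\dim H^p(z-T)$, $z\in V$, are constant. Near $x$, the cohomology sheaves of the
complex restricted to $V$ are then vector bundles with fibres $H^p(z-T)$. Let
$t=0$ be a reduced local equation of $V$.

Suppose that every germ at $x$ of a holomorphic 1-cocycle $f=f_1e_1+f_2e_2$
restricts to a coboundary on $V$. Then $f=\delta g+tf'$ for some $g$ and $f'$, and
$f'$ is again a cocycle. So $\cH^1(T)_x=t\,\cH^1(T)_x$, which contradicts
Nakayama's lemma. Hence, after moving $x$ slightly along $V$, we have a local
cocycle $f$ whose value at $x$ is nonzero in $H^1(x-T)$. Write $x=\nu(y_0)$.

Consider on $R$ the dual of the Koszul complex of $\nu(y)-T$. Its terms are sheaves
of Hilbert space valued holomorphic functions, and its cohomology sheaves are
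coherent. All these sheaves are acyclic on the Stein manifold $R$. So every global
section of a cohomology sheaf is represented by a global cocycle, and by Cartan's
Theorem A we may prescribe its class at $y_0$. We obtain holomorphic maps
$\Phi_1,\Phi_2:R\to\cE^*$ with
\begin{equation}\label{cocycle}
\Phi_1(y)(\nu_1(y)-T_1)+\Phi_2(y)(\nu_2(y)-T_2)=0
\end{equation}
and $\Phi_1(y_0)f_1(x)+\Phi_2(y_0)f_2(x)\ne0$.

Let $\alpha$ be a holomorphic 1-form on $R$ with $\alpha(y_0)\ne0$. Let $A$, acting
on $M$, be given by Lemma 3.2, with $\varphi$ so large that
\[
\int_R(\|\Phi_1\|^2+\|\Phi_2\|^2)\,|\alpha|^2e^{-\varphi}<\infty .
\]
Then $C_1v=-(\Phi_2v)\alpha$ and $C_2v=(\Phi_1v)\alpha$ define Hilbert--Schmidt
operators from $\cE$ to $M$. Put
\[
T'_j=\begin{bmatrix}A_j&C_j\\0&T_j\end{bmatrix}\quad\text{on }M\oplus\cE .
\]
By (\ref{cocycle}) we have $A_1C_2+C_1T_2=A_2C_1+C_2T_1$, so $T'_1$ and $T'_2$
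commute. Moreover $\sigma(T')\subset\sigma(A)\cup\sigma(T)=\sigma(T)$. On $U$ the
long exact sequence reads
\[
0\to\cH^1(T')\to\cH^1(T)\xrightarrow{\ \partial\ }\nu_*K_R\to\cH^2(T')\to\cH^2(T)\to0 .
\]
The map $\partial$ sends the class of $f$ to the class of $C_2f_1-C_1f_2$. After
setting $z=\nu$ this is $(\Phi_1f_1+\Phi_2f_2)\alpha$, which does not vanish at
$y_0$. The sheaf $\nu_*K_R$ has length one along $V$ and is supported on $V$. So
$\ell^1_V$ drops by one, while $\ell^2_V$ and the lengths along other curves stay
the same.

\st{Theorem 4.1} Let $T$ be a commuting pair, and let
$\lambda\notin\sigma_e(T)$ be a point which is not interior to $\sigma(T)$. Let $N$
be a normal pair with $\sigma(N)=\sigma_e(N)=\sigma_e(T)$. The following are
equivalent:

(a) $T\oplus N$ has a perturbation $S$ with $\lambda-S$ invertible;

(b) on the component $U$ of $\lambda$, the class $c(T)$ is the class of a bounded
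divisor which avoids $\lambda$.

\noindent If $T$ is essentially normal, (b) holds if and only if $T$ itself has
such a perturbation.

\pf Since $c(T\oplus N)=c(T)$, Theorem 2.1 shows that (a) implies (b).

Conversely, let $D$ be a divisor as in (b). Finitely many irreducible curves of
$\sigma(T)\cap U$ pass through $\lambda$. We apply Lemma 4.1 repeatedly until all
the lengths along them vanish. This gives an essentially normal pair $A$, with
$\sigma_e(A)\subset X$ and $\sigma(A)\cap\Omega$ a union of curves in $U$, and a
pair $T'\sim A\oplus T$. The point $\lambda$ is either outside $\sigma(T')$ or
isolated in it.

In the second case, the spectral subspace of $T'$ at $\lambda$ given by [19]
carries a pair with empty essential spectrum, so it is finite dimensional. On it we
replace $T'$ by a scalar pair belonging to $X$. Thus we may assume
$\lambda\notin\sigma(T')$.

Let $B$ be the pair given by Lemma 3.3 for the divisor $D-Z(T')$ on $U$, extended by
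zero to $\Omega$. This divisor avoids $\lambda$, so $\lambda\notin\sigma(B)$. On $U$,
\[
c(B)=c(T)-c(T')=-c(A).
\]
Both $A$ and $B$ have index zero on $U$ and no spectrum in the other components.
Hence $\kappa(A\oplus B\oplus N)=0$, and Theorem A gives
$A\oplus B\oplus N\sim N$. Therefore
\[
T\oplus N\sim T\oplus A\oplus B\oplus N\sim T'\oplus B\oplus N,
\]
and $\lambda$ is not in the spectrum of the last pair. The final assertion follows
from $T\oplus N\sim T$.

\medskip
We turn to the interior points. A two-dimensional cover has a degree over each
component $U$, namely the rank of $\nu_*\cO$. It is zero exactly when $\nu(R)$
misses $U$.

\st{Lemma 4.2} Let $T$ be essentially normal and let
$\lambda\in\Omega\setminus\beta(T)$. Suppose that there is a two-dimensional cover
$(R,\nu)$ with Stein components, possibly empty, such that $\lambda\notin\nu(R)$ and
the degree over each heavy component exceeds the index there. Then
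$\lambda\notin\omega(T)$.

\pf Let $S_1$ be given by Lemma 3.2. Its index on a component $U$ is the degree
$k_U$. Let $i_U$ be the index of $T$ on $U$, and put $m_U=k_U-i_U$. If $U$ is heavy
then $m_U>0$. Otherwise $i_U\le0$, so $m_U\ge0$. Both the unbounded component and
the component of $\lambda$ have $m_U=0$.

Apply Lemma 3.4 to the list in which each $U$ occurs $m_U$ times. Whenever $m_U>0$,
use the bundle $L(S_1)\otimes L(T)^{-1}$ on one copy of $U$ and the trivial bundle
on the others. Call the resulting pair $S_2$. On these components
$S_1\oplus S_2$ has index $i_U$ and determinant $L(T)$.

If $m_U=0$, then $k_U=i_U=0$ and $U$ is not heavy. So $S_1\oplus S_2$ has no
spectrum in $U$, and $U$ carries an admissible divisor $D_U$. On the component of
$\lambda$ we choose it to avoid $\lambda$. The sum of the $D_U$ is a bounded divisor
in $\Omega$; let $S_3$ be the pair attached to it by Lemma 3.3.

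The pair $S=S_1\oplus S_2\oplus S_3\oplus N$ is essentially normal, has essential
spectrum $X$, and has the same index and the same class $c$ as $T$. By Theorem A,
$S\sim T$. By construction $\lambda\notin\sigma(S)$.

\st{Theorem 4.2} Let $T$ be an essentially normal commuting pair. Assume that either

(a) every heavy component is pseudoconvex, or

(b) $X$ is a compact topological hypersurface without boundary, not necessarily
connected.

\noindent Then
\[
\omega(T)=X\cup\beta(T)\cup\hull(T).
\]

\pf By Theorem 2.1 and Lemma 4.2, it suffices to find a cover with Stein components
whose degree exceeds the index over each heavy component and which satisfies
$\nu(R)\cap\Omega\subset\hull(T)$. Note that $\hull(T)\subset\sigma(T)$, so
$\hull(T)$ is bounded. In case (a) we take $i_U+1$ copies of each heavy component
$U$.

In case (b), each of the finitely many connected pieces $\Sigma$ of $X$ bounds a
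bounded domain $G_\Sigma$. Each bounded component $U$ is obtained from some
$G_\Sigma$ by removing the closures of the domains $G_{\Sigma'}$ that lie inside it.
By Hartogs' extension theorem, $U$ and $G_\Sigma$ have the same envelope. So if
$U\subset\hull(T)$, then $G_\Sigma\setminus X\subset\hull(T)$.

If $G_\Sigma$ is not pseudoconvex, the projection of its envelope is a connected open
set strictly larger than $G_\Sigma$. It therefore contains a point of $\Sigma$, and
meets the component $U'$ that lies just outside $\Sigma$. Then $U'\subset\hull(T)$,
so $U'$ is bounded, and we repeat the argument with $U'$.

The process must stop. Hence each heavy $U$ lies in a bounded pseudoconvex domain
$G$ with $\partial G\subset X$ and $G\setminus X\subset\hull(T)$. We take $i_U+1$
copies of this $G$ for each heavy $U$.

\st{Corollary 4.1} Let $T$ be an essentially normal commuting pair such that all the
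bounded components are pseudoconvex, and suppose that $0$ lies in one of them. Then
$T$ has an invertible perturbation if and only if $\ind T=0$.

\pf Here $\hull(T)$ is the union of the heavy components, so it lies in $\beta(T)$.
On the component of $0$, Cartan's Theorem A gives a holomorphic section of $L(T)$
that does not vanish at $0$. Its divisor is admissible, so $0\in\beta(T)$ only if
$\ind T\ne0$.

\st{Example 4.1} The set $\hull(T)$ cannot be omitted. Let $B_r$ be the ball of
radius $r$ about $0$. Let $P_r$ be the pair given by Lemma 3.2 for the inclusion of
$B_r$, with $X=\partial B_r$. Let $Q$ be given by Lemma 3.4 for $B_1$ and the trivial
bundle, with $X=\partial B_1$. The essentially normal pairs $P_1\oplus Q$ and
$P_2\oplus Q$ have the same sheaves on $B_1$, namely $\cH^0=0$ and
$\cH^1\cong\cH^2\cong\cO$. For both of them $B_1$ is a component on which $\kappa$
vanishes.

The first pair has an invertible perturbation, by Corollary 4.1. The second has index
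one on the shell $B_2\setminus\overline B_1$, whose envelope is $B_2$. By Theorem
2.1, all its perturbations have the whole of $\overline B_2$ in their spectrum. So
the existence of an invertible perturbation is not determined by the cohomology
sheaves near $0$, or even on the whole component of $0$.

\medskip
Two points remain undecided. For an essentially normal pair satisfying neither
hypothesis of Theorem 4.2, the formula for $\omega(T)$ is proved everywhere except
possibly on bounded components of index zero that lie in $\sigma(T)$ and outside
$\hull(T)$; there we have only Lemma 4.2. For a pair that is not essentially normal,
we have no converse to Theorem 2.1 at interior points, and we do not know whether
the summand $N$ in Theorem 4.1 is needed.

\head{5. n-TUPLES WITH THIN ESSENTIAL SPECTRUM}

We return to arbitrary $n\ge2$, and assume that $X$ has three-dimensional Hausdorff
measure zero. An analytic 1-cycle $Z$ in $\Omega$ has a fundamental class
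$[Z]\in H^{2n-2}(\Omega,\Z)$.

\st{Lemma 5.1} If $S$ is a commuting tuple with essential spectrum $X$, then
$\sigma(S)\cap\Omega$ has dimension at most one. For two such tuples,
$\kappa(S)=\kappa(S')$ if and only if $[Z(S)]=[Z(S')]$.

\pf By Shiffman's theorem [17], an analytic set of pure dimension $k$ extends
analytically across a closed set of $(2k-1)$-dimensional measure zero. An irreducible
component of $\sigma(S)\cap\Omega$ of dimension $k\ge2$ would therefore have a compact
analytic closure in $\C^n$, which is impossible.

It follows that $\kappa(S)$ comes from $K^0(\Omega,\Omega\setminus\sigma(S))$ and
vanishes on the $(2n-3)$-skeleton of $\Omega$. Its leading term in the
Atiyah--Hirzebruch spectral sequence is represented by $[Z(S)]$, up to a sign that
depends only on $n$. This is the local computation of [2]: at a generic point of a
curve $V$ the sheaves have filtrations with quotients $\cO_V$, and the Koszul
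resolution of $\cO_V$ gives the Thom class.

The topological dimension of $X$ is at most two. By Alexander duality,
$H^k(\Omega,\Z)=0$ for $0<k<2n-3$, so no differential of the spectral sequence ends
in $H^{2n-2}(\Omega,\Z)$. Also $H^k(\Omega,\Z)=0$ for $k\ge2n$. Hence the leading term
is a well defined element of $H^{2n-2}(\Omega,\Z)$, and it determines the class.

\st{Theorem 5.1} Let $T$ be a commuting n-tuple whose essential spectrum $X$ has
three-dimensional measure zero, and let $\lambda\notin X$. If
$\lambda\notin\omega(T)$, then there is a bounded analytic 1-cycle $Z$ in $\Omega$
with $[Z]=[Z(T)]$ and $\lambda\notin|Z|$. If $T$ is essentially normal the converse
holds; in fact, for every bounded $Z$ with $[Z]=[Z(T)]$, some perturbation of $T$ has
spectrum $X\cup|Z|$.

\pf If $S$ is a perturbation with $\lambda\notin\sigma(S)$, take $Z=Z(S)$ and use
Lemma 5.1. Conversely, given $Z$, let $S$ be the tuple of Lemma 3.3. Then
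$\kappa(S\oplus N)=\kappa(T)$ by Lemma 5.1, so $S\oplus N\sim T$ by Theorem A.

\st{Corollary 5.1} Suppose that $\sigma_e(T)$ lies in a closed analytic curve
$Y\subset\C^n$. Then $Z(S)=Z(T)$ for every perturbation $S$ of $T$, so
\[
X\cup|Z(T)|\subset\omega(T).
\]
If $T$ is essentially normal, equality holds, and this set is the spectrum of a single
perturbation.

\pf The cycle $Z=Z(S)-Z(T)$ is bounded and $[Z]=0$. By the maximum principle, an entire
function that vanishes on $Y$ vanishes on $|Z|$. So $|Z|\subset Y$.

Let $x\notin X$ be a regular point of $Y$. The irreducible component of $Y$ through $x$
is unbounded, so an arc in the regular part of $Y$ joins $x$ to a point
$y\notin X\cup|Z|$. Take the spheres of small radius normal to $Y$ along this arc, and
close up the resulting tube with the normal disks at $x$ and $y$. We obtain a
$(2n-2)$-cycle that meets $Y$ only at $x$ and $y$, and hence lies in $\Omega$. Its
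intersection number with $Z$ is, up to sign, the multiplicity of $Z$ at $x$. This must
be zero, so $Z=0$. The last assertion follows from Theorem 5.1.

\medskip
For a pair $(T_1,0)$ with $T_1$ Fredholm, the cycle has multiplicity $-\ind T_1$ at the
origin along the line $z_2=0$. So the obstruction of [9] is one multiplicity of an
invariant cycle. When $X$ does not lie in a curve, the cycle may move.

\st{Example 5.1} Let $W$ be the unilateral shift, let $\Delta$ be the open unit disk, and
put $X=\partial\Delta\times[0,1]$ and $T=(W,0)\oplus N$. Then $Z(T)=\Delta\times\{0\}$.
The chain $\Delta\times[0,1]$ shows that this cycle has the same class as
$\Delta\times\{1\}$. By Theorem 5.1, $T$ has an invertible perturbation, although $T_1$
has index $-1$ and $Z(T)$ passes through the origin. Thus the index of a subtuple is not
an obstruction by itself, and some relation such as the one in Theorem 1.1 is needed.

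\bigskip
{\bf Bibliography}
\medskip

[1] Ambrozie, C.-G., {\em The Euler characteristic is stable under compact
perturbations}, Proc. Amer. Math. Soc. 124 (1996), 2041--2050;

[2] Atiyah, M. F., Hirzebruch, F., {\em Analytic cycles on complex manifolds}, Topology 1
(1962), 25--45;

[3] Baum, P., Douglas, R. G., Taylor, M. E., {\em Cycles and relative cycles in analytic
K-homology}, J. Differential Geom. 30 (1989), 761--804;

[4] Brown, L. G., Douglas, R. G., Fillmore, P. A., {\em Extensions of $C^*$-algebras and
K-homology}, Ann. of Math. 105 (1977), 265--324;

[5] Curto, R., {\em Fredholm and invertible n-tuples of operators. The deformation
problem}, Trans. Amer. Math. Soc. 266 (1981), 129--159;

[6] Curto, R., {\em Problems in multivariable operator theory}, Contemporary Math. 120
(1991), 15--17;

[7] Demailly, J.-P., {\em Estimations $L^2$ pour l'op\'erateur $\db$ d'un fibr\'e
vectoriel holomorphe semi-positif au-dessus d'une vari\'et\'e k\"ahl\'erienne
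compl\`ete}, Ann. Sci. \'Ecole Norm. Sup. 15 (1982), 457--511;

[8] Eschmeier, J., Putinar, M., {\em Spectral Decompositions and Analytic Sheaves}, Oxford
Univ. Press, 1996;

[9] Gelca, R., {\em Compact perturbations of Fredholm n-tuples}, Proc. Amer. Math. Soc.
122 (1994), 195--199; arXiv:funct-an/9604005;

[10] Gelca, R., {\em Compact perturbations of Fredholm n-tuples, II},
arXiv:funct-an/9604007;

[11] Kahn, D. S., Kaminker, J., Schochet, C., {\em Generalized homology theories on
compact metric spaces}, Michigan Math. J. 24 (1977), 203--224;

[12] Kajiwara, J., Sakai, E., {\em Generalization of Levi--Oka's theorem concerning
meromorphic functions}, Nagoya Math. J. 29 (1967), 75--84;

[13] Knudsen, F., Mumford, D., {\em The projectivity of the moduli space of stable curves
I}, Math. Scand. 39 (1976), 19--55;

[14] Levy, R. N., {\em Algebraic and topological K-functors of commuting n-tuple of
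operators}, J. Operator Theory 21 (1989), 219--253;

[15] Li, C., Li, G., Wang, K., {\em Path components of almost doubly commuting Fredholm
tuples}, arXiv:2611.15994;

[16] Putinar, M., {\em On Weyl spectrum in several variables}, Math. Japon. 50 (1999),
355--357;

[17] Shiffman, B., {\em On the removal of singularities of analytic sets}, Michigan Math.
J. 15 (1968), 111--120;

[18] Taylor, J. L., {\em A joint spectrum for several commuting operators}, J. Funct. Anal.
6 (1970), 172--191;

[19] Taylor, J. L., {\em The analytic functional calculus for several commuting
operators}, Acta Math. 125 (1970), 1--38.

\end{document}
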